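# Two-sided comparison of pseudo-marginal and marginal Markov chain Monte Carlo algorithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrieu and Vihola [*Ann. Appl. Probab.* **25** (2015) 1030–1077] proved that a pseudo-marginal algorithm never has smaller asymptotic variance than its marginal algorithm. We turn this ordering into a two-sided estimate. Up to an explicit factor, the pseudo-marginal asymptotic variance is determined by the marginal one and a single holding time integral. Our only assumption is that the weights do not collapse to zero. They may be unbounded and state dependent, and the marginal chain need not have a spectral gap. The same argument gives necessary and sufficient conditions for inheriting geometric ergodicity, for convergence at a given polynomial rate, and for convergence of the asymptotic variance as the estimators improve. In particular, we prove the conjecture of Andrieu and Vihola that uniformly bounded weights preserve geometric ergodicity.

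## 1. Introduction

Let $\pi$ be a probability distribution on $(\mathsf X,\mathcal B(\mathsf X))$. To exclude a trivial case, we suppose that some set has probability in $(0,1)$. The Metropolis–Hastings kernel with proposal $q$ is
$$P(x,dy):=q(x,dy)\min\{1,r(x,y)\}+\delta_x(dy)\rho(x),\qquad r(x,y):=\frac{\pi(dy)q(y,dx)}{\pi(dx)q(x,dy)},$$
where $r$ is understood as in [17] and $\rho$ is the rejection probability. This is the *marginal algorithm*.

Suppose that the density of $\pi$ is available only through unbiased estimates $W_x\pi(x)$, where the *weight* $W_x\sim Q_x$ is nonnegative and has mean one. The *pseudo-marginal algorithm* [3, 6] has the kernel
$$\tilde P(x,w;dy,du):=q(x,dy)Q_y(du)\min\Big\{1,r(x,y)\frac uw\Big\}+\delta_{x,w}(dy,du)\tilde\rho(x,w)$$
on $\mathsf X\times(0,\infty)$. It is reversible with respect to $\tilde\pi(dx,dw):=\pi(dx)\pi_x(dw)$, where $\pi_x(dw):=wQ_x(dw)$.

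There are two evident reasons why $\tilde P$ may perform badly: $P$ may be slow, or the chain may stick at a large weight. We measure the second effect by
$$b(x,w):=\int q(x,dy)\min\Big\{1,\frac{r(x,y)}w\Big\}.\tag{1}$$
This is the probability of leaving $(x,w)$ if the next estimate were exact, so it depends on the marginal algorithm only. We show that there is no third reason, provided that
$$\kappa:=\operatorname*{ess\,inf}_{x}\kappa(x)>0,\qquad\text{where}\quad\kappa(x):=\mathbb E[W_x\wedge1]=1-\tfrac12\mathbb E|W_x-1|.\tag{2}$$
All our results concern one of the following two aspects of performance.

### Asymptotic variance

Andrieu and Vihola [4, Theorem 7] proved that $\operatorname{var}(f,\tilde P)\ge\operatorname{var}(f,P)$, and later extended this to weights in convex order [5]. Results in the other direction have needed restrictive assumptions. The bound of [4, Corollary 11] is for uniformly bounded weights. Doucet, Pitt, Deligiannidis and Kohn [9] take $Q_x$ independent of $x$, and Sherlock [15, Theorem 1] assumes in addition a spectral gap for $P$. Deligiannidis and Lee characterise finiteness of the variance for independent proposals [8, Proposition 3]. For general proposals and state-dependent weights, they give a sufficient condition that requires a spectral gap and uniformly bounded second moments [8, Theorem 3].

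Write $v(f,\Pi)$ for the sum of the asymptotic and the stationary variance of $f$ under a kernel $\Pi$. For centred $f\in L^2(\pi)$, our main result (Theorem 4) gives
$$\max\big\{v(f,P),\,\tilde\pi(f^2/b)\big\}\ \le\ v(f,\tilde P)\ \le\ \kappa^{-2}\Big(\sqrt{v(f,P)}+2\sqrt{\tilde\pi(f^2/b)}\Big)^2 .$$
The two sides differ by a factor of at most $9/\kappa^2$, whatever the target and the proposal. The leading constant $\kappa^{-2}$ is optimal (Example 7), and the theorem also covers functions of $(x,w)$. When the weights have uniformly bounded variances, we obtain a purely multiplicative bound (Theorem 6).

In Section 5 we let the estimators improve. Convergence of the asymptotic variance to $\operatorname{var}(f,P)$ was shown in [4, Theorem 21] under a $(2+\delta)$th moment of $f$ and a uniform bound on the tails of the pseudo-marginal autocorrelation series. We show that, when (2) holds uniformly, convergence is equivalent to an explicit Lindeberg-type condition (Theorem 12). For averaged estimators, finiteness of the variance already implies convergence (Corollary 13).

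### Rates of convergence

It was shown in [4] that uniformly bounded weights suffice for $\tilde P$ to inherit a right spectral gap, and that boundedness of almost every $W_x$ is necessary. Inheritance of geometric ergodicity under uniformly bounded weights was proved there for positive and for lazy kernels, and conjectured in general [4, after Remark 17]. We show that under (2), geometric ergodicity is inherited if and only if $b$ is essentially bounded away from zero (Theorem 9). This implies the conjecture, for which we also give a bound of the optimal order (Theorem 11).

The most general sub-geometric results that we know of are those of Andrieu, Lee, Power and Wang [1, 2], who chain weak Poincaré inequalities. If the marginal chain and the weights contribute polynomial exponents $p_1$ and $p_2$, then chaining [1, Theorem 35] yields the exponent $p_1p_2/(1+p_1+p_2)$. In Section 6 we characterise the polynomial rates of $\tilde P$ under (2), for any $P$ with a left spectral gap (Theorem 16). With uniform moment bounds and $p_1\ne p_2$, the exponent is $\min\{p_1,p_2\}$ (Corollary 17).

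## 2. Comparison of the marginal and pseudo-marginal Dirichlet forms

For a kernel $\Pi$ reversible with respect to $\mu$, and for $g\in L^2(\mu)$, let
$$\mathcal E^\pm_\Pi(g):=\langle g,(I\pm\Pi)g\rangle_\mu .$$
Thus $\mathcal E_\Pi:=\mathcal E^-_\Pi$ is the Dirichlet form. We write $L^2_0(\mu)$ for the centred functions in $L^2(\mu)$. Functions on $\mathsf X$ are also regarded as functions of $(x,w)$. A proposed weight of zero is always rejected, so integrals over $w$ and $u$ run over $(0,\infty)$.

Let $a:=1-\rho$ and $\tilde a:=1-\tilde\rho$. The measure
$$\lambda(dx,dy):=\pi(dx)q(x,dy)\min\{1,r(x,y)\}$$
is symmetric, with marginals $a(x)\pi(dx)$. Hence a property that holds $\pi$-a.e. holds at both $x$ and $y$ for $\lambda$-a.e. $(x,y)$. Define
$$J^\pm(\phi):=\frac12\int\lambda(dx,dy)[\phi(x)\pm\phi(y)]^2,$$
$$\tilde J^\pm(g):=\frac12\int\pi(dx)q(x,dy)\iint Q_x(dw)Q_y(du)\min\{w,r(x,y)u\}\,[g(x,w)\pm g(y,u)]^2 .$$
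Then $\mathcal E_P=J^-$, $\mathcal E_{\tilde P}=\tilde J^-$, and
$$\mathcal E_P^+(\phi)=J^+(\phi)+2\pi(\rho\phi^2),\qquad\mathcal E^+_{\tilde P}(g)=\tilde J^+(g)+2\tilde\pi(\tilde\rho g^2).\tag{3}$$

**Condition 1.** The constant $\kappa$ in (2) is positive.

Since $\kappa(x)>0$ for every $x$, this holds whenever $Q_x$ does not depend on $x$. It also holds for uniformly integrable weights: if $K\ge1$ and $\mathbb E[W_x;W_x>K]\le1/2$, then $\kappa(x)\ge1/(2K)$. In particular, a uniform bound on any moment of order greater than one suffices.

We first collect some elementary bounds.

**Lemma 2.** *The following hold for arbitrary weights.*

(i) *$b(x,w)\ge a(x)/(w\vee1)$ and $\pi_x(\tilde\rho(x,\cdot))\ge\rho(x)$. Moreover, $\kappa b\le\tilde a\le b$ holds $\tilde\pi$-a.e.*

(ii) *For $\phi\in L^2(\pi)$, $g\in L^2(\tilde\pi)$ and measurable $A\subset\mathsf X\times(0,\infty)$,*
$$\mathcal E_{\tilde P}(\phi)\le\mathcal E_P(\phi),\qquad\mathcal E_{\tilde P}(g)\le2\tilde\pi(bg^2),\qquad\mathcal E_{\tilde P}(\mathbb I_A)\le\tilde\pi(b\,\mathbb I_A).$$

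(iii) *If every bounded $g$ with $\mathcal E_{\tilde P}(g)=0$ is a.e. constant, then $b>0$ holds $\tilde\pi$-a.e.*

*Proof.* The bounds $b\ge a/(w\vee1)$ and $\tilde a\ge\kappa b$ follow from $\min\{1,st\}\ge\min\{1,s\}\min\{1,t\}$. Jensen's inequality gives $\tilde a\le b$. As in [4, Lemma 1], it also gives $\iint Q_x(dw)Q_y(du)\min\{w,ru\}\le1\wedge r$. This proves the rest of (i) and the first bound in (ii).

By reversibility, $\mathcal E_{\tilde P}(g)\le2\tilde\pi(\tilde ag^2)$. Also $\mathcal E_{\tilde P}(\mathbb I_A)$ is the stationary flow out of $A$, which is at most $\tilde\pi(\tilde a\,\mathbb I_A)$. This proves (ii).

Under the hypothesis of (iii), the last bound in (ii) shows that every measurable subset of $\{b=0\}$ has measure zero or one. Since $\pi$ is nontrivial, $\{b=0\}$ cannot have measure one. ∎

The next result is the key step of the paper. For an idealised kernel that draws the new weight from $\pi_y$, the Dirichlet form splits exactly into a marginal part and a part measuring variation in $w$ [4, proof of Proposition 8]. We show that $\tilde P$ itself satisfies such a decomposition up to constants, if the weight is averaged out with respect to a truncated law instead of $\pi_x$. For bounded $g$, let
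$$\nu_x(dw):=\frac{(w\wedge1)Q_x(dw)}{\kappa(x)},\qquad\hat g(x):=\int\nu_x(dw)g(x,w).$$

**Proposition 3.** *For every bounded $g$ and either sign,*
$$\kappa^2J^\pm(\hat g)\le\frac12\int\lambda(dx,dy)\kappa(x)\kappa(y)[\hat g(x)\pm\hat g(y)]^2\le\tilde J^\pm(g),\tag{4}$$
$$\kappa^2\,\tilde\pi\big(b\,(g-\hat g)^2\big)\le2\tilde J^\pm(g).\tag{5}$$

*Proof.* Fix $x,y$ with $r:=r(x,y)>0$, and let $e$ be the inner double integral in $\tilde J^\pm(g)$. Put $m(dw):=(w\wedge r)Q_x(dw)$. Since $\min\{w,ru\}\ge(w\wedge r)(u\wedge1)$, Jensen's inequality for $\nu_y$ gives
$$e\ge\kappa(y)\int m(dw)[g(x,w)\pm\hat g(y)]^2.\tag{6}$$
Since $w\wedge r\ge(1\wedge r)(w\wedge1)$, we have $m\ge(1\wedge r)\kappa(x)\nu_x$. Jensen's inequality for $\nu_x$ now gives
$$e\ge(1\wedge r)\kappa(x)\kappa(y)[\hat g(x)\pm\hat g(y)]^2.$$
Integration against $\frac12\pi(dx)q(x,dy)$ proves (4).

The total mass of $m$ is at most $1\wedge r$, so its normalisation $\bar m$ satisfies $\bar m\ge\kappa(x)\nu_x$. By Lemma 19 in Appendix A,
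$$\kappa(x)\int\bar m(dw)[g(x,w)-\hat g(x)]^2\le\operatorname{var}_{\bar m}\big(g(x,\cdot)\big)\le\int\bar m(dw)[g(x,w)\pm\hat g(y)]^2 .$$
Together with (6), this yields
$$\kappa(x)\kappa(y)\int Q_x(dw)(w\wedge r)[g(x,w)-\hat g(x)]^2\le e.$$
Integrate against $\pi(dx)q(x,dy)$ and use $\int q(x,dy)(w\wedge r(x,y))=w\,b(x,w)$ to obtain (5). ∎

## 3. Two-sided bounds for the asymptotic variance

Let $(Z_k)$ be a stationary chain with $\mu$-reversible kernel $\Pi$. For $f\in L^2_0(\mu)$, define
$$\operatorname{var}(f,\Pi):=\lim_{n\to\infty}\frac1n\mathbb E\Big(\sum_{k=1}^nf(Z_k)\Big)^2\in[0,\infty],\qquad v(f,\Pi):=\operatorname{var}(f,\Pi)+\mu(f^2).$$
We use the standard variational formula (see [7], [5, Section 4] and [8, (5)])
$$v(f,\Pi)=2\sup_{g\in L^2(\mu)}\big\{2\langle f,g\rangle_\mu-\mathcal E_\Pi(g)\big\}.\tag{7}$$
Equivalently, $v(f,\Pi)$ is the least constant $C$ such that
$$2\langle f,g\rangle_\mu^2\le C\,\mathcal E_\Pi(g)\quad\text{for all }g\in L^2(\mu),\tag{8}$$
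and it is infinite if there is no such constant. By density, it suffices to consider bounded $g$ in (7) and (8).

For $f\in L^2_0(\tilde\pi)$, let $f_0(x):=\pi_x(f(x,\cdot))$ and
$$H(f):=\tilde\pi\Big(\frac{f^2}b\Big),\qquad D(f):=\int\tilde\pi(dx,dw)\frac{[f(x,w)-f_0(x)/(w\vee1)]^2}{b(x,w)},$$
with the convention $0/0=0$. We can now state the main result.

**Theorem 4.** *Let $f\in L^2_0(\tilde\pi)$.*

(i) *For arbitrary weights, $v(f,\tilde P)\ge\max\{v(f_0,P),H(f)\}$.*

(ii) *Under Condition 1,*
$$\sqrt{v(f,\tilde P)}\le\frac1\kappa\Big(\sqrt{v(f_0,P)}+2\sqrt{H(f)\wedge D(f)}\Big).$$

*Consequently, under Condition 1, $\operatorname{var}(f,\tilde P)<\infty$ if and only if $\operatorname{var}(f_0,P)<\infty$ and $H(f)<\infty$.*

*Proof.* For $\phi\in L^2(\pi)$ we have $\langle f,\phi\rangle_{\tilde\pi}=\langle f_0,\phi\rangle_\pi$ and $\mathcal E_{\tilde P}(\phi)\le\mathcal E_P(\phi)$. So (7) gives $v(f,\tilde P)\ge v(f_0,P)$. Next take $g=f/(2(b\vee\varepsilon))$ in (7). By Lemma 2(ii),
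$$2\langle f,g\rangle_{\tilde\pi}-\mathcal E_{\tilde P}(g)\ge\frac12\tilde\pi\Big(\frac{f^2}{b\vee\varepsilon}\Big),\tag{9}$$
and letting $\varepsilon\to0$ proves (i).

For (ii), let $g$ be bounded and write
$$\langle f,g\rangle_{\tilde\pi}=\langle f_0,\hat g\rangle_\pi+\langle f,g-\hat g\rangle_{\tilde\pi}.$$
By (8) and (4), the first term satisfies
$$2\langle f_0,\hat g\rangle_\pi^2\le v(f_0,P)\,\mathcal E_P(\hat g)\le\kappa^{-2}v(f_0,P)\,\mathcal E_{\tilde P}(g).\tag{10}$$
The definition of $\hat g$ gives
$$\int\pi_x(dw)\frac{g(x,w)-\hat g(x)}{w\vee1}=0.$$
The second term is therefore unchanged if $f$ is replaced by $f-f_0/(w\vee1)$. Applying the Cauchy–Schwarz inequality to either expression, and then (5), we get
$$2\langle f,g-\hat g\rangle_{\tilde\pi}^2\le2\big(H(f)\wedge D(f)\big)\,\tilde\pi\big(b(g-\hat g)^2\big)\le4\kappa^{-2}\big(H(f)\wedge D(f)\big)\mathcal E_{\tilde P}(g).\tag{11}$$
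Add the square roots of (10) and (11), and use (8). ∎

**Remark 5.** The lower bounds are essentially known. For functions of $x$ the first is [4, Theorem 7(i)], and the second follows from [8, Theorem 1] and $\tilde a\le b$. The new statement is that together they are sharp up to a constant. For functions of $x$, the bound (ii) is an equality when $W_x\equiv1$, since then $\kappa=1$ and $D(f)=0$.

Taking $W_x\equiv1$ in (i) gives
$$\pi(f^2/a)\le v(f,P),\qquad f\in L^2_0(\pi).\tag{12}$$
For such $f$, Lemma 2(i) gives $H(f)\le\int\pi(dx)f^2(x)(1+\mathbb EW_x^2)/a(x)$. Thus the second moments of the weights need only be integrable against $f^2/a$, and may be unbounded in $x$.

When the second moments are bounded, the additive term can be removed. Let
$$R:=\operatorname*{ess\,sup}_{(x,y)}\iint Q_x(dw)Q_y(du)\,wu\,(w\vee u),\qquad\sigma^2:=\operatorname*{ess\,sup}_x\operatorname{var}(W_x),$$
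where the suprema are with respect to $\lambda$ and $\pi$. For state-independent weights, the constant $R$ is due to Sherlock [15, Theorem 1]. He proved that $v(f,\tilde P)\le2R\,\pi(f^2)/\operatorname{Gap}(P)$, and suggested that $R$ might also control the ratio $v(f,\tilde P)/v(f,P)$ for individual functions. We show that it does, for general weights.

**Theorem 6.** *Suppose that $\sigma<\infty$. Then $R\le1+\sigma^2+\sigma\sqrt{1+\sigma^2}$, and for all $f\in L^2_0(\pi)$ with $v(f,P)<\infty$,*
$$v(f,P)\le v(f,\tilde P)\le R\,v(f,P).$$

*Proof.* Let $g$ be bounded and $g_0(x):=\pi_x(g(x,\cdot))$. Then
$$g_0(x)-g_0(y)=\iint Q_x(dw)Q_y(du)\,wu\,[g(x,w)-g(y,u)].$$
Since $wu=(w\vee u)(w\wedge u)$, the Cauchy–Schwarz inequality gives, for $\lambda$-a.e. $(x,y)$,
$$[g_0(x)-g_0(y)]^2\le R\iint Q_x(dw)Q_y(du)(w\wedge u)[g(x,w)-g(y,u)]^2 .$$
As $(1\wedge r)(w\wedge u)\le\min\{w,ru\}$, it follows that $\mathcal E_P(g_0)\le R\,\mathcal E_{\tilde P}(g)$. Hence
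$$2\langle f,g\rangle_{\tilde\pi}^2=2\langle f,g_0\rangle_\pi^2\le R\,v(f,P)\,\mathcal E_{\tilde P}(g),$$
and (8) gives the upper bound. The lower bound is Theorem 4(i).

To bound $R$, use $w\vee u\le1+(w-1)_++(u-1)_+$ and
$$2\,\mathbb E[W_x(W_x-1)_+]=\operatorname{var}(W_x)+\mathbb E\big[W_x|W_x-1|\big]\le\sigma^2+\sigma\sqrt{1+\sigma^2}.\qquad∎$$

If the weights are bounded by $\bar w$, then $R\le\bar w$, so Theorem 6 also contains [4, Corollary 11]. We next show that the leading constant in Theorem 4 is optimal.

**Example 7.** Let $\pi$ be uniform on $\{1,\dots,n\}$. Let $q$ propose $x\pm1$ with equal probabilities, a proposal outside the space being replaced by $x$. Then $r=1$. Let $Q_x=Q$, and let $W,U\sim Q$ be independent. For functions $\phi$ of $x$ we have $\mathcal E_{\tilde P}(\phi)=\mathbb E[W\wedge U]\,\mathcal E_P(\phi)$, so
$$v(f,\tilde P)\ge\frac{v(f,P)}{\mathbb E[W\wedge U]},\qquad f\in L^2_0(\pi).\tag{13}$$
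For $0<\varepsilon<k<1$, take
$$Q=(1-k)\delta_0+(k-\varepsilon)\delta_1+\varepsilon\delta_{1+(1-k)/\varepsilon}.$$
Then $\kappa=k$ and $\mathbb E[W\wedge U]=k^2+\varepsilon(1-k)$. For $f=\mathbb I_{\{1\}}-\mathbb I_{\{n\}}$, formula (8) gives $v(f,P)=4(n-1)/n$, whereas $H(f)=2\,\mathbb E[W(W\vee1)]/n$.

Let $n\to\infty$ and then $\varepsilon\to0$. The coefficient $1/\kappa$ of $\sqrt{v(f_0,P)}$ in Theorem 4(ii) therefore cannot be reduced, even if the other coefficient is allowed to depend arbitrarily on $Q$.

## 4. Inheritance of the spectral gaps and of geometric ergodicity

The right and left spectral gaps of a $\mu$-reversible kernel are
$$\operatorname{Gap}(\Pi):=\inf_{\operatorname{var}_\mu(g)>0}\frac{\mathcal E_\Pi(g)}{\operatorname{var}_\mu(g)},\qquad\operatorname{Gap}_L(\Pi):=\inf_{\|g\|_\mu>0}\frac{\mathcal E^+_\Pi(g)}{\|g\|^2_\mu}\le2 .$$
Both infima may be restricted to bounded functions, and also to centred ones. As in [4], we identify geometric ergodicity with positivity of both gaps; see [13, Theorem 2.1]. Let
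$$\underline a:=\operatorname*{ess\,inf}_{\pi}a,\qquad\underline b:=\operatorname*{ess\,inf}_{\tilde\pi}b.$$

The difficulty with the left gap is that (3) involves the rejection probability, and $\tilde\rho(x,w)$ may vanish where $\rho(x)$ does not. By Lemma 2(i), however, $\tilde\rho$ dominates $\rho$ on average. This is enough once the variation of $g$ in $w$ is controlled.

**Lemma 8.** *Under Condition 1, every bounded $g$ satisfies*
$$\operatorname{Gap}_L(P)\,\|g\|_{\tilde\pi}^2\le4\kappa^{-2}\mathcal E^+_{\tilde P}(g)+12\|g-\hat g\|^2_{\tilde\pi}.$$

*Proof.* Write $\gamma:=\operatorname{Gap}_L(P)$ and $\delta:=\|g-\hat g\|_{\tilde\pi}^2$. By (3), (4) and Lemma 2(i),
$$\begin{aligned}\gamma\|\hat g\|_\pi^2&\le\kappa^{-2}\tilde J^+(g)+2\tilde\pi(\tilde\rho\hat g^2)\\&\le\kappa^{-2}\tilde J^+(g)+4\tilde\pi(\tilde\rho g^2)+4\delta\le2\kappa^{-2}\mathcal E^+_{\tilde P}(g)+4\delta .\end{aligned}$$
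Now use $\|g\|_{\tilde\pi}^2\le2\|\hat g\|_\pi^2+2\delta$ and $\gamma\le2$. ∎

**Theorem 9.** *Suppose that Condition 1 holds. Then*
$$\operatorname{Gap}(\tilde P)\ge\frac{\kappa^2}6\min\{\operatorname{Gap}(P),\underline b\},\qquad\operatorname{Gap}_L(\tilde P)\ge\frac{\kappa^2\,\underline b}{28}\operatorname{Gap}_L(P).\tag{14}$$
*Moreover:*

(i) *$\operatorname{Gap}(\tilde P)>0$ if and only if $\operatorname{Gap}(P)>0$ and $\underline b>0$.*

(ii) *If $P$ is geometrically ergodic, then $\tilde P$ is geometrically ergodic if and only if $\underline b>0$.*

(iii) *If $\pi$ is atomless, then $\operatorname{Gap}(\tilde P)\le\min\{\operatorname{Gap}(P),\underline b\}$.*

*Proof.* In proving either bound in (14), we may assume that its right-hand side is positive. For bounded $g$ and either sign, (5) gives
$$\|g-\hat g\|_{\tilde\pi}^2\le\frac{2}{\kappa^2\underline b}\,\mathcal E^\pm_{\tilde P}(g).$$
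The second bound follows from Lemma 8 and $\underline b\le1$. For the first, (4) gives
$$\sqrt{\operatorname{var}_{\tilde\pi}(g)}\le\sqrt{\operatorname{var}_\pi(\hat g)}+\|g-\hat g\|_{\tilde\pi}\le\frac1\kappa\bigg(\frac1{\sqrt{\operatorname{Gap}(P)}}+\sqrt{\frac2{\underline b}}\bigg)\sqrt{\mathcal E_{\tilde P}(g)},$$
and $(1+\sqrt2)^2<6$.

In the other direction, Lemma 2(ii) gives $\operatorname{Gap}(\tilde P)\le\operatorname{Gap}(P)$. It also gives
$$\operatorname{Gap}(\tilde P)\,(1-\tilde\pi(A))\le t\qquad\text{whenever }A\subset\{b<t\}\text{ and }\tilde\pi(A)>0.\tag{15}$$
Suppose that $\operatorname{Gap}(\tilde P)>0$ and $\underline b=0$. Then $A=\{b<t\}$ has positive measure for every $t>0$, and by Lemma 2(iii) this measure tends to zero with $t$. This contradicts (15), and so (i) and (ii) follow.

If $\pi$ is atomless and $t>\underline b$, then $\{b<t\}$ has subsets of arbitrarily small positive measure. Thus (15) gives (iii). ∎

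The necessity of a lower bound on the acceptance probability is well known [12, Theorem 1], as is the inequality $\operatorname{Gap}(\tilde P)\le\operatorname{Gap}(P)$ [5]. The sufficiency in Theorem 9 identifies exactly how fast the weights may grow.

**Example 10.** Let $\pi=N(0,1)$ and $q(x,\cdot)=N(x,1)$, so that $P$ is geometrically ergodic [10]. Under Condition 1, $\tilde P$ is geometrically ergodic if and only if there is a constant $C$ such that $W_x\le e^{C(1+|x|)}$ almost surely, for a.e. $x$.

Indeed, $r(x,x+z)=e^{-xz-z^2/2}$. If the bound holds, then increments towards the origin with $|z|\in[C,C+1]$ have $r/w\ge e^{-C-(C+1)^2/2}$, so $\underline b>0$. Conversely, $b(x,w)\le\mathbb P(|Z|>K)+e^{K|x|}/w$ for $Z\sim N(0,1)$. If $\underline b>0$, a large enough $K$ gives $w\le2e^{K|x|}/\underline b$ almost everywhere.

The conjecture of [4] is a consequence of Theorem 9. A direct argument gives a better constant.

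**Theorem 11.** *Suppose that $Q_x([0,\bar w])=1$ for $\pi$-a.e. $x$. Then*
$$\operatorname{Gap}_L(\tilde P)\ge\frac{\min\{\operatorname{Gap}_L(P),\underline a\}}{4\bar w}.$$
*If $P$ is geometrically ergodic, then so is $\tilde P$, and*
$$\min\{\operatorname{Gap}(\tilde P),\operatorname{Gap}_L(\tilde P)\}\ge\frac{\min\{\operatorname{Gap}(P),\operatorname{Gap}_L(P),\underline a\}}{4\bar w}>0 .$$
*In the last minimum, $\underline a$ may be omitted if $\pi$ is atomless.*

*Proof.* Let $g$ be bounded, and let $g_0(x)$ and $V(x)$ be its mean and variance under $\pi_x$. For $w,u\le\bar w$ we have $\min\{w,ru\}\ge(1\wedge r)wu/\bar w$. Therefore
$$\bar w\tilde J^\pm(g)\ge\frac12\int\lambda(dx,dy)\pi_x(dw)\pi_y(du)[g(x,w)\pm g(y,u)]^2=J^\pm(g_0)+\pi(aV).\tag{16}$$
With the minus sign this gives $\operatorname{Gap}(\tilde P)\ge\min\{\operatorname{Gap}(P),\underline a\}/\bar w$, as in [4, Propositions 8 and 10].

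Fix $x$ and let $s:=\pi_x(\tilde\rho)$, so that $s\ge\rho(x)$. Since $0\le\tilde\rho\le1$, we have $\operatorname{var}_{\pi_x}(\tilde\rho)\le s(1-s)\le sa$. Hence
$$s|g_0|=\big|\pi_x(\tilde\rho g)-\operatorname{cov}_{\pi_x}(\tilde\rho,g)\big|\le\sqrt{s\,\pi_x(\tilde\rho g^2)}+\sqrt{saV}.$$
It follows that
$$\rho g_0^2\le sg_0^2\le\Big(\sqrt{\pi_x(\tilde\rho g^2)}+\sqrt{aV}\Big)^2\le3\pi_x(\tilde\rho g^2)+\tfrac32aV .$$
By (3) and (16),
$$\mathcal E^+_P(g_0)+\pi(aV)\le J^+(g_0)+4\pi(aV)+6\tilde\pi(\tilde\rho g^2)\le4\bar w\,\mathcal E^+_{\tilde P}(g).$$
Since $\|g\|_{\tilde\pi}^2=\|g_0\|_\pi^2+\pi(V)$, the left-hand side is at least $\min\{\operatorname{Gap}_L(P),\underline a\}\|g\|_{\tilde\pi}^2$. This proves the first claim.

Finally, apply Theorem 9 with $W_x\equiv1$. It shows that $\operatorname{Gap}(P)>0$ implies $\underline a>0$, and that $\underline a\ge\operatorname{Gap}(P)$ when $\pi$ is atomless. ∎

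The order $1/\bar w$ of the absolute gap is optimal. Weights with values in $\{0,\bar w\}$ give the kernel $(1-\bar w^{-1})I+\bar w^{-1}P$, whose right gap is $\operatorname{Gap}(P)/\bar w$.

## 5. Convergence of the asymptotic variance

Consider weights $W^N_x\sim Q^N_x$ indexed by an accuracy parameter $N$, and denote the associated objects by $\tilde P_N$, $\tilde\pi_N$, $\kappa_N$, $H_N$ and $D_N$. The function $b$ does not depend on $N$. Put
$$\varepsilon_N(x):=\mathbb E|W^N_x-1|\le2,\qquad L_N(f):=\int\pi(dx)f^2(x)\int_{w>2}Q^N_x(dw)\frac{w}{b(x,w)} .$$

**Theorem 12.** *Let $f\in L^2_0(\pi)$ satisfy $\operatorname{var}(f,P)<\infty$. Suppose that $\varepsilon_N(x)\to0$ for $\pi$-a.e. $x$ and that $\inf_N\kappa_N>0$. Then*
$$\operatorname{var}(f,\tilde P_N)\to\operatorname{var}(f,P)\qquad\text{if and only if}\qquad L_N(f)\to0 .$$

*Proof.* Suppose that $L_N(f)\to0$. We have $D_N(f)=\tilde\pi_N\big(f^2(1-1/w)_+^2/b\big)$. For $1<w\le2$, Lemma 2(i) gives
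$$\frac{w(1-1/w)^2}{b(x,w)}\le\frac{(w-1)^2}{a(x)}\le\frac{w-1}{a(x)}.$$
Thus $D_N(f)\le L_N(f)+\pi(f^2\varepsilon_N/a)$, which tends to zero by (12) and dominated convergence.

By (8), $\langle f,\phi\rangle_\pi$ is a bounded linear functional of the function $\phi(x)-\phi(y)$ in $L^2(\lambda)$. The Riesz theorem gives $\theta\in L^2(\lambda)$ with $\lambda(\theta^2)=v(f,P)$ and
$$\langle f,\phi\rangle_\pi=\frac12\int\lambda(dx,dy)\theta(x,y)[\phi(x)-\phi(y)]\qquad\text{for all }\phi\in L^2(\pi).$$
By the Cauchy–Schwarz inequality and the second inequality in (4), we may replace (10) by
$$2\langle f,\hat g\rangle_\pi^2\le v_N\,\mathcal E_{\tilde P_N}(g),\qquad v_N:=\int\lambda(dx,dy)\frac{\theta^2(x,y)}{\kappa_N(x)\kappa_N(y)}.$$
Since $\kappa_N(x)=1-\varepsilon_N(x)/2$ and $\inf_N\kappa_N>0$, dominated convergence gives $v_N\to v(f,P)$. Using (11) and Theorem 4(i), we conclude that
$$\sqrt{v(f,P)}\le\sqrt{v(f,\tilde P_N)}\le\sqrt{v_N}+2\kappa_N^{-1}\sqrt{D_N(f)}\to\sqrt{v(f,P)}.$$

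For the converse, let $\phi$ be a bounded function on $\mathsf X$, and let $\psi:=f\,\mathbb I\{w>2\}/(2(b\vee\varepsilon))$. We have $|(I-\tilde P_N)\phi|\le2\|\phi\|_\infty b$, and $w\le2(w-1)$ for $w>2$. Hence
$$\big|\langle(I-\tilde P_N)\phi,\psi\rangle_{\tilde\pi_N}\big|\le\|\phi\|_\infty\tilde\pi_N\big(|f|\,\mathbb I\{w>2\}\big)\le2\|\phi\|_\infty\pi(|f|\varepsilon_N).$$
Take $g=\phi+\psi$ in (7). Bound the terms involving only $\psi$ as in (9), use $\mathcal E_{\tilde P_N}(\phi)\le\mathcal E_P(\phi)$, and let $\varepsilon\to0$. This gives
$$v(f,\tilde P_N)\ge2\big\{2\langle f,\phi\rangle_\pi-\mathcal E_P(\phi)\big\}+L_N(f)-8\|\phi\|_\infty\pi(|f|\varepsilon_N).$$
The last term tends to zero. Taking the upper limit in $N$ and then the supremum over $\phi$, we get
$$\limsup_{N\to\infty}v(f,\tilde P_N)\ge v(f,P)+\limsup_{N\to\infty}L_N(f).\qquad∎$$

For averaged estimators, the criterion holds as soon as the variance is finite.

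**Corollary 13.** *Let $W^N_x$ be the mean of $N$ independent copies of $W_x$, where $(W_x)$ satisfies Condition 1, and let $f\in L^2_0(\pi)$. Either $\operatorname{var}(f,\tilde P_N)=\infty$ for all $N$, or these variances are all finite and converge to $\operatorname{var}(f,P)$.*

*Proof.* By Theorem 4(i) we may assume that $v(f,P)<\infty$. Then $f=0$ a.e. on $\{a=0\}$, by (12). Concavity gives $\kappa_N\ge\kappa_1>0$, and the law of large numbers gives $\varepsilon_N(x)\to0$.

For $a(x)>0$, let $\Psi_x(0):=0$ and
$$\Psi_x(w):=\frac w{b(x,w)}=\frac{w^2}{\int q(x,dy)(w\wedge r(x,y))},\qquad w>0.$$
Then $H_N(f)=\int\pi(dx)f^2(x)\,\mathbb E\Psi_x(W^N_x)$. The function $\Psi_x$ is continuous and nondecreasing, and $\Psi_x(w/N)\ge\Psi_x(w)/N^2$. It is also convex, because the last denominator is concave in $w$, while $(w,t)\mapsto w^2/t$ is jointly convex and decreasing in $t>0$. Therefore
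$$N^{-2}H_1(f)\le H_N(f)\le H_1(f).$$
By Theorem 4, the variances are all finite or all infinite.

Suppose they are finite, and let $W_x$ denote the first of the $N$ copies. Convexity and exchangeability give
$$L_N(f)\le\int\pi(dx)f^2(x)\,\mathbb E\big[\Psi_x(W_x)\,\mathbb I\{W^N_x>2\}\big].$$
This tends to zero by the law of large numbers and dominated convergence, so Theorem 12 applies. ∎

**Remark 14.** That averaging does not affect finiteness is known [16]; the convergence is the new part. If $\sigma<\infty$ for $N=1$, then Theorem 6 also gives a rate:
$$0\le\operatorname{var}(f,\tilde P_N)-\operatorname{var}(f,P)\le\Big(\frac\sigma{\sqrt N}+\frac{2\sigma^2}N\Big)v(f,P).$$
The order $N^{-1/2}$ is optimal. In the setting of (13), $1-\mathbb E[W^N\wedge U^N]=\frac12\mathbb E|W^N-U^N|$, which has this order by the central limit theorem when $0<\sigma<\infty$.

Condition 1 cannot be dropped from Theorem 4, Theorem 12 or Corollary 13, even for bounded $f$.

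**Example 15.** Let $\pi$ be the Lebesgue measure on $\mathbb R/\mathbb Z$, and let $q$ propose $x\pm\alpha$ with equal probabilities, where $\alpha\in(0,1/8)$ is irrational. Let $W_x=1/p(x)$ with probability $p(x)$, and $W_x=0$ otherwise. Take $p(x)=|x-3/4|$ for $0<|x-3/4|<1/8$, and $p=1$ elsewhere. Let $W_x^N$ be the mean of $N$ copies. Put $A:=[0,1/2)$ and $f(x):=\mathbb I_A(x)-\mathbb I_A(x-\alpha)$. The weights equal one wherever $f\neq0$, so $L_N(f)=0$ and $H_N(f)<\infty$.

For $\phi\in L^2(\pi)$ and $\omega(x):=\phi(x)-\phi(x+\alpha)$, we have
$$\langle f,\phi\rangle_\pi=\int_A\omega,\qquad\mathcal E_P(\phi)=\frac12\int\omega^2,\qquad\mathcal E_{\tilde P_N}(\phi)\le\frac12\int(1\wedge Np)\,\omega^2 .$$
The last bound holds because $\mathbb E[W_x^N\wedge W^N_{x+\alpha}]\le\mathbb P(W^N_x>0)$ for independent weights. Fourier series show that the functions $\omega$ are dense in $L^2_0(\pi)$. Hence $v(f,P)=1$ by (8).

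Since $\int1/p=\infty$, there are bounded $\omega_k$ supported in $(5/8,7/8)$ with $\int\omega_k=1/2$ and $\int p\,\omega_k^2\to0$: take $\omega_k$ proportional to $k\wedge p^{-1}$ on that interval. The choice $\omega=\mathbb I_A-\omega_k$ shows that $v(f,\tilde P_N)\ge2$. Conversely, $p=1$ on $A\cup(A+\alpha)$, so for bounded $g$,
$$\langle f,g\rangle_{\tilde\pi_N}^2\le\frac12\int_A[g(x,1)-g(x+\alpha,1)]^2dx\le\mathcal E_{\tilde P_N}(g).$$
Thus $v(f,\tilde P_N)=2$ for every $N$, while $v(f,P)=1$.

If we also set $p(x)=|x-1/4|$ for $0<|x-1/4|<1/8$, then the choice $\omega=\omega_k(\cdot+1/2)-\omega_k$ gives $v(f,\tilde P_N)=\infty$. Both $v(f,P)$ and $H_N(f)$ remain finite.

## 6. Sub-geometric ergodicity with a general marginal algorithm

We measure the convergence of a $\mu$-reversible kernel, and the tail of the holding times, by
$$\Gamma_\Pi(n):=\sup_{|f|\le1}\operatorname{var}_\mu(\Pi^nf),\qquad T(n):=\tilde\pi(b<1/n).$$
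Like [1], we argue through weak Poincaré inequalities [14]. Proposition 3 lets us add the contributions of the marginal chain and of the weights instead of composing them.

**Theorem 16.** *Suppose that Condition 1 holds and $\operatorname{Gap}_L(P)>0$.*

(i) *There is a constant $C$, depending only on $\kappa$ and $\operatorname{Gap}_L(P)$, such that for all integers $m,n\ge1$,*
$$\Gamma_{\tilde P}(n)\le C\big[e^{-n/(Cm)}+\Gamma_P(m)+T(m)\big].$$

(ii) *For every $p>0$, $\Gamma_{\tilde P}(n)=O(n^{-p})$ if and only if $\Gamma_P(n)=O(n^{-p})$ and $T(n)=O(n^{-p})$.*

*Proof.* Let $g$ be bounded and centred. Splitting according to whether $b\ge1/m$ and using (5), we have for either sign
$$\|g-\hat g\|_{\tilde\pi}^2\le2m\kappa^{-2}\mathcal E^\pm_{\tilde P}(g)+4T(m)\|g\|_\infty^2.\tag{17}$$
By (4) and Lemma 20(i) in Appendix B,
$$\begin{aligned}\|g\|_{\tilde\pi}^2&\le2\operatorname{var}_\pi(\hat g)+2\|g-\hat g\|_{\tilde\pi}^2\\&\le4m\kappa^{-2}\mathcal E_{\tilde P}(g)+2\Gamma_P(m)\|g\|_\infty^2+2\|g-\hat g\|_{\tilde\pi}^2 .\end{aligned}$$
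Insert (17) here and in Lemma 8. With $\gamma:=\operatorname{Gap}_L(P)\le2$, we find that $\tilde P$ satisfies the hypothesis of Lemma 20(ii) with
$$K=\frac{28}{\gamma\kappa^2},\qquad\beta(m)=2\Gamma_P(m)+\frac{48}\gamma T(m).$$
This proves (i) and the sufficiency in (ii).

Suppose now that $\Gamma_{\tilde P}(n)=O(n^{-p})$. By Lemma 20(i), every bounded $g$ satisfies
$$\operatorname{var}_{\tilde\pi}(g)\le2m\,\mathcal E_{\tilde P}(g)+\Gamma_{\tilde P}(m)\|g\|_\infty^2.\tag{18}$$
For functions of $x$ we may replace $\mathcal E_{\tilde P}$ by $\mathcal E_P$, by Lemma 2(ii). Since $\gamma>0$, Lemma 20(ii) then applies to $P$ and gives $\Gamma_P(n)=O(n^{-p})$.

By (18) and Lemma 2(iii), $T(m)\to0$. Taking $g=\mathbb I\{b<1/(8m)\}$ in (18) and using Lemma 2(ii) gives
$$T(8m)\big(\tfrac34-T(8m)\big)\le\Gamma_{\tilde P}(m).$$
As $T$ is nonincreasing, $T(n)=O(n^{-p})$. ∎

**Corollary 17.** *Suppose that $\operatorname{Gap}_L(P)>0$, that $\Gamma_P(n)=O(n^{-p_1})$, and that $\operatorname*{ess\,sup}_x\mathbb EW_x^{1+p_2}<\infty$, where $p_1,p_2>0$ are distinct. Let $p:=p_1\wedge p_2$. Then $\Gamma_{\tilde P}(n)=O(n^{-p})$.*

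*If in addition $\pi$ and $q$ have densities with respect to a common measure, then*
$$\|\tilde P^n(x,w;\cdot)-\tilde\pi\|_{\mathrm{TV}}=O(n^{-p})$$
*for every $(x,w)$ such that $\pi(x)>0$, $\tilde\rho(x,w)<1$ and $\sup_yq(y,x)<\infty$.*

*Proof.* The moment bound implies Condition 1. Theorem 16(ii) with $W_x\equiv1$ gives $\pi(a<s)\le Cs^{p_1}$ for $s>0$. By Lemma 2(i), $\{b<1/n\}\subset\{w\vee1>na(x)\}$. Markov's inequality under $\pi_x$ therefore gives
$$\begin{aligned}T(n)&\le C'\,\pi\big(1\wedge(na)^{-p_2}\big)=C'\int_0^1\pi\big(a<t^{-1/p_2}/n\big)\,dt\\&\le C''\int_0^1\min\{1,n^{-p_1}t^{-p_1/p_2}\}\,dt=O(n^{-p}).\end{aligned}$$
The first claim follows from Theorem 16(ii).

For the second, write $\tilde P(x,w;\cdot)=\xi+s\,\delta_{x,w}$ with $s:=\tilde\rho(x,w)<1$. Then
$$\tilde P^n(x,w;\cdot)=s^n\delta_{x,w}+\sum_{j=0}^{n-1}s^j\,\xi\tilde P^{n-1-j}.$$
Bounding the acceptance probability by $r(x,y)u/w$ shows that $d\xi/d\tilde\pi\le M:=\sup_yq(y,x)/(\pi(x)w)$. For $|f|\le1$, reversibility and the Cauchy–Schwarz inequality give
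$$\big|\xi\tilde P^k(f-\tilde\pi(f))\big|\le M\,\Gamma_{\tilde P}(\lfloor k/2\rfloor).$$
Summing over $j$ proves the claim. ∎

**Remark 18.** If $P$ is geometrically ergodic, then $p_1$ is arbitrary and the exponent is $p_2$. For positive $\tilde P$, the corresponding $L^2$ rate was obtained in [1]. The corollary covers the random-walk Metropolis algorithms of [4, Theorem 38] with a bounded proposal density. It needs no negative moments of the weights, as conjectured in [4, after Remark 39].

## 7. Concluding remarks

Theorem 4 yields central limit theorems directly. For a stationary ergodic reversible chain, finite asymptotic variance implies a central limit theorem with that variance [11]. Under Condition 1 it is therefore enough to check ergodicity of $\tilde P$, finiteness of the marginal variance, and finiteness of $H(f)$. No drift condition for $\tilde P$ is required.

Condition 1 excludes weights that tend to zero in probability in the tails of $\pi$. This happens in approximate Bayesian computation when the probability of a match is not bounded below. The results of [1, 12] and [4, Theorem 21] do not assume the condition and remain relevant in that setting. Example 15 shows that the marginal variance and the integral $H(f)$ no longer determine the behaviour of $\tilde P$ there.

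## Appendix A: Lemma for Section 2

**Lemma 19.** *Let $\mu$ and $\nu$ be probability measures with $\mu\ge k\nu$, where $k\in(0,1]$. Every bounded $F$ satisfies*
$$k\,\mu\big((F-\nu(F))^2\big)\le\operatorname{var}_\mu(F).$$

*Proof.* The case $k=1$ is trivial. Otherwise write $\mu=k\nu+(1-k)\nu'$ with $\nu'$ a probability measure, and let $d:=\nu'(F)-\nu(F)$. Then $\operatorname{var}_\mu(F)\ge k(1-k)d^2$, so
$$\mu\big((F-\nu(F))^2\big)=\operatorname{var}_\mu(F)+(1-k)^2d^2\le k^{-1}\operatorname{var}_\mu(F).\qquad∎$$

## Appendix B: Lemma for Section 6

The following is a version of the correspondence between weak Poincaré inequalities and convergence rates [1, 14], in which the two ends of the spectrum are treated separately.

**Lemma 20.** *Let $\Pi$ be reversible with respect to $\mu$.*

(i) *For bounded $g$ and integers $m\ge1$, $\operatorname{var}_\mu(g)\le2m\,\mathcal E_\Pi(g)+\Gamma_\Pi(m)\|g\|_\infty^2$.*

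(ii) *Let $K\ge1$ and $\beta(m)\ge0$. Suppose that for all bounded centred $g$, all integers $m\ge1$ and both signs,*
$$\|g\|_\mu^2\le Km\,\mathcal E^\pm_\Pi(g)+\beta(m)\|g\|_\infty^2 .$$
*Then $\Gamma_\Pi(n)\le2e^{-n/(2Km)}+8\beta(m)$ for all $m,n\ge1$. If $\beta(m)=O(m^{-p})$, then $\Gamma_\Pi(n)=O(n^{-p})$.*

*Proof.* For (i), apply the spectral theorem to $g-\mu(g)$ and use $1\le2m(1-t)+t^{2m}$ for $t\in[-1,1]$.

For (ii), let $|f|\le1$, $g:=f-\mu(f)$ and $S_\pm:=(I\pm\Pi)/2$. Since $|t|\le(1+|t|)/2$ on $[-1,1]$, the spectral theorem gives
$$\|\Pi^ng\|_\mu^2\le\|S_+^ng\|_\mu^2+\|S_-^ng\|_\mu^2.$$
Fix a sign, and let $g_n:=S_\pm^ng$ and $t_n:=\|g_n\|_\mu^2$. Then $g_n$ is centred, $\|g_n\|_\infty\le2$ and $t_0\le1$. Since $0\le S_\pm\le I$ as operators,
$$t_n-t_{n+1}\ge\langle g_n,(I-S_\pm)g_n\rangle_\mu=\frac12\mathcal E^\mp_\Pi(g_n)\ge\frac{t_n-4\beta(m)}{2Km}.$$
Iteration gives
$$t_{k+n}\le e^{-n/(2Km)}t_k+4\beta(m),$$
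and $k=0$ proves the first claim.

For the second, choose $\eta>0$ with $e^{-1/(2K\eta)}\le2^{-p-1}$. Taking $k=n$ and $m=\lfloor\eta n\rfloor$ gives, for $n\ge1/\eta$,
$$(2n)^pt_{2n}\le\tfrac12n^pt_n+C,$$
with $C$ independent of $f$. So $n^pt_n$ is bounded along powers of two, uniformly in $f$. Since $t_n$ is nonincreasing, $n^pt_n$ is bounded for all $n$. ∎

## References

Statement numbers in [1], [5], [8] and [15] refer to the arXiv versions.

[1] Andrieu, C., Lee, A., Power, S. and Wang, A. Q. (2022). Comparison of Markov chains via weak Poincaré inequalities with application to pseudo-marginal MCMC. *Ann. Statist.* **50** 3592–3618. arXiv:2112.05605.

[2] Andrieu, C., Lee, A., Power, S. and Wang, A. Q. (2022). Poincaré inequalities for Markov chains: a meeting with Cheeger, Lyapunov and Metropolis. arXiv:2208.05239.

[3] Andrieu, C. and Roberts, G. O. (2009). The pseudo-marginal approach for efficient Monte Carlo computations. *Ann. Statist.* **37** 697–725.

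[4] Andrieu, C. and Vihola, M. (2015). Convergence properties of pseudo-marginal Markov chain Monte Carlo algorithms. *Ann. Appl. Probab.* **25** 1030–1077.

[5] Andrieu, C. and Vihola, M. (2016). Establishing some order amongst exact approximations of MCMCs. *Ann. Appl. Probab.* **26** 2661–2696. arXiv:1404.6909.

[6] Beaumont, M. A. (2003). Estimation of population growth or decline in genetically monitored populations. *Genetics* **164** 1139–1160.

[7] Caracciolo, S., Pelissetto, A. and Sokal, A. D. (1990). Nonlocal Monte Carlo algorithm for self-avoiding walks with fixed endpoints. *J. Stat. Phys.* **60** 1–53.

[8] Deligiannidis, G. and Lee, A. (2018). Which ergodic averages have finite asymptotic variance? *Ann. Appl. Probab.* **28** 2309–2334. arXiv:1606.08373.

[9] Doucet, A., Pitt, M. K., Deligiannidis, G. and Kohn, R. (2015). Efficient implementation of Markov chain Monte Carlo when using an unbiased likelihood estimator. *Biometrika* **102** 295–313.

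[10] Jarner, S. F. and Hansen, E. (2000). Geometric ergodicity of Metropolis algorithms. *Stochastic Process. Appl.* **85** 341–361.

[11] Kipnis, C. and Varadhan, S. R. S. (1986). Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. *Comm. Math. Phys.* **104** 1–19.

[12] Lee, A. and Łatuszyński, K. (2014). Variance bounding and geometric ergodicity of Markov chain Monte Carlo kernels for approximate Bayesian computation. *Biometrika* **101** 655–671.

[13] Roberts, G. O. and Rosenthal, J. S. (1997). Geometric ergodicity and hybrid Markov chains. *Electron. Commun. Probab.* **2** 13–25.

[14] Röckner, M. and Wang, F.-Y. (2001). Weak Poincaré inequalities and $L^2$-convergence rates of Markov semigroups. *J. Funct. Anal.* **185** 564–603.

[15] Sherlock, C. (2024). Variance bounds and robust tuning for pseudo-marginal Metropolis–Hastings algorithms. arXiv:2411.10785.

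[16] Sherlock, C., Thiery, A. H. and Lee, A. (2017). Pseudo-marginal Metropolis–Hastings sampling using averages of unbiased estimators. *Biometrika* **104** 727–734.

[17] Tierney, L. (1998). A note on Metropolis–Hastings kernels for general state spaces. *Ann. Appl. Probab.* **8** 1–9.
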